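\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\sCat}{\mathsf{sCat}}
\newcommand{\Cattwo}{(\infty,2)\text{-}\mathsf{Cat}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\Day}{\mathbin{\hat\otimes}}
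\newcommand{\strong}{\mathrm{strong}}
\newcommand{\cocts}{\mathrm{cocts}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}

\title{The Gray tensor product of $(\infty,2)$-categories via the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Campion and Maehara that the $\infty$-category of $(\infty,2)$-categories carries exactly one monoidal biclosed structure extending the strict Gray tensor product of cubes. It is enough to construct the tensor product with the arrow category, and we do so by a bar construction on simplicial categories. One lemma about nerves of finite posets shows both that this construction preserves colimits and that it takes each cube to the next.
\end{abstract}

\maketitle
\tableofcontents

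\section{Introduction}

Lax natural transformations between strict $2$-categories are governed by a monoidal biclosed structure due to Gray \cite{Gray}. The tensor powers $\square^d=[1]^{\otimes d}$ of the arrow category, called the Gray cubes, span a monoidal full subcategory $\square$. Campion and Maehara \cite{CM} proved that the monoidal structure of $\square$ extends uniquely to a monoidal biclosed structure on the $\infty$-category $\Cattwo$ of $(\infty,2)$-categories, and they described the cocontinuous monoidal functors out of it. This note gives a new proof of these results (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

The difficult part is existence. Weak Gray tensor products have been defined in many models, in all dimensions \cite{Verity,CKM,Chanavat} and in dimension $2$ \cite{GR,GHL,Maehara}; see \cite{LR} for the comparisons between them. But one has to know three things about the same product: that it preserves colimits, that it is coherently associative, and that it has the strict values on cubes. The proof in \cite{CM} obtains them from the two main theorems of \cite{Maehara}, which say that the Gray tensor product of $\Theta_2$-sets is left Quillen and is associative up to homotopy. Almost all of the work lies in the combinatorial proofs of those theorems.

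Several later constructions work in every dimension. Campion \cite{Campion:Gray} uses his $(\infty,n)$-categorical pasting theorem \cite{Campion:pasting}. Loubaton \cite[\S1.4]{Loubaton:effectivity} proves that Gray tensor products of globular sums are strict. Gepner and Heine \cite{GH} work with Steiner $\infty$-categories and oriented polytopes, and they also identify the image of the cubical nerve. Keidar and Neuhauser \cite{KN} introduce a model by Segal sheaves on lax grids, in which the tensor product is a reflected Day convolution, and then prove that this model is equivalent to the usual ones.

Our proof needs no earlier weak Gray tensor product, no pasting theorem and no new model. In fact we never analyse a tensor product of two variables. Since $\square$ consists of the tensor powers of $[1]$, the theorem follows formally from the density of $\square$ and the following statement (Theorem~\ref{thm:cylinder}):
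\begin{quote}
\emph{The functor $-\otimes[1]\colon\square\to\square$ extends to a cocontinuous endofunctor of $\Cattwo$.}
\end{quote}
We write the extension down. Present an $(\infty,2)$-category by a simplicial category $X$. Its cylinder $CX$ consists of two copies of $X$, and an $n$-arrow from $x$ in the first copy to $y$ in the second is a string
\[
x\to z_0\to\dots\to z_n\to y
\]
of $n$-arrows of $X$. Homotopy invariance of $C$ is quickly checked. That $C$ preserves homotopy pushouts, and that it takes $\square^d$ to $\square^{d+1}$, both come down to showing that a subcomplex of the nerve of a finite poset is categorically equivalent to the whole nerve. The poset is a linear order in the first case and a weak Bruhat order in the second. Lemma~\ref{lem:poset} handles both.

From the literature we use Gray's description of the strict cubes, the fact that simplicial categories and $\Theta_2$-spaces both model $(\infty,2)$-categories, and general results on model categories and $\infty$-categories. Unlike the constructions in \cite{Campion:Gray,Loubaton:effectivity,GH,KN}, ours is confined to dimension $2$.

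Section~\ref{sec:background} records the standard facts and proves the lemma on posets. Section~\ref{sec:dense} proves that the cubes are dense. Section~\ref{sec:cylinder} constructs the cylinder, and Section~\ref{sec:gray} deduces the main results.

\subsection{Acknowledgements}
The statements of Sections~\ref{sec:dense} and~\ref{sec:gray} are due to Campion and Maehara \cite{CM}. So are the use of Day convolution and reflection, the deduction of uniqueness, and the section $S$ in Theorem~\ref{thm:retract}; our retraction is a variant of theirs which avoids case distinctions. The bimodule that defines $CX$ is the bar resolution with which Cordier and Porter \cite{CP} define coherent ends, read here in the Joyal model structure. The Gray cylinder, constructed differently, is also a basic operation in Loubaton's work \cite{Loubaton:theory}. Hackney, Ozornova, Riehl and Rovelli \cite{HORR} compared simplicial categories with strict $2$-categories one hom at a time, as we do, to prove their pasting theorem.

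\section{Background}\label{sec:background}

After fixing notation in \S\ref{subsec:notation}, we prove three lemmas on $\infty$-categories in \S\ref{subsec:infty}. We then describe the strict cubes in \S\ref{subsec:strict} and our model of $(\infty,2)$-categories in \S\ref{subsec:scat}.

\subsection{Notation}\label{subsec:notation}
We follow \cite{HTT,HA}. A \emph{categorical equivalence} is a weak equivalence in the Joyal model structure, and $\N$ is the nerve of a category or poset. For a small $\infty$-category $\calA$, let $\yo\colon\calA\to\Psh(\calA)$ be the Yoneda embedding into presheaves of spaces. A small full subcategory $\calA\subseteq\calC$ is \emph{dense} if the restricted Yoneda functor $\N_\calA\colon\calC\to\Psh(\calA)$ is fully faithful.

Monoidal means $E_1$-monoidal. We denote the $\infty$-category of strong monoidal functors by $\Fun^{\strong}$, and its full subcategory of cocontinuous ones by $\Fun^{\strong,\cocts}$. A full subcategory of a monoidal biclosed $\infty$-category is an \emph{exponential ideal} if it contains both internal homs from an arbitrary object into any of its own objects.

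\subsection{\texorpdfstring{$\infty$}{Infinity}-categories}\label{subsec:infty}
The first two lemmas are standard.

\begin{lem}\label{lem:dense}
Let $\calA\subseteq\calB$ be small full subcategories of $\calC$. If $\calA$ is dense, then so is $\calB$. The converse holds if every object of $\calB$ is a retract of an object of $\calA$.
\end{lem}
\begin{proof}
The restriction $i^*\colon\Psh(\calB)\to\Psh(\calA)$ has a fully faithful right adjoint, given by $(i_*F)(b)=\Hom(\N_\calA b,F)$. If $\N_\calA$ is fully faithful, this formula gives $\N_\calB\simeq i_*\N_\calA$, which is fully faithful. Under the hypothesis on retracts $i^*$ is conservative, hence an equivalence, and $\N_\calA=i^*\N_\calB$.
\end{proof}

\begin{lem}\label{lem:diag}
If a map of bisimplicial sets is a categorical equivalence on every row, or on every column, then its diagonal is a categorical equivalence.
\end{lem}
\begin{proof}
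We have $\diag B\cong\int^{m}B_{m,\bullet}\times\Delta^m$. Every bisimplicial set is Reedy cofibrant, as is $\Delta^\bullet$, and the product is a left Quillen bifunctor for the Joyal model structure. So the coend preserves levelwise categorical equivalences \cite[A.2.9.26]{HTT}. The other case is symmetric.
\end{proof}

Let $P$ be a poset and $K\subseteq\N P$ a simplicial subset. For $a<b$ in $P$, let $K_{(a,b]}$ be the simplicial set of chains $c_0\le\dots\le c_n$ in the interval $(a,b]$ such that $a<c_0\le\dots\le c_n$ is a simplex of $K$.

\begin{lem}\label{lem:poset}
Let $P$ be a finite poset and let $K\subseteq\N P$ contain all the vertices. If $K_{(a,b]}$ is weakly contractible whenever $a<b$, then $K\to\N P$ is a categorical equivalence.
\end{lem}
\begin{proof}
We use induction on the size of $P$, the empty case being trivial. Choose a minimal element $a$ and put $P'=P\setminus\{a\}$. The hypothesis passes to $K\cap\N P'\subseteq\N P'$, so this inclusion is a trivial cofibration. Hence so is its pushout $K\to K\cup\N P'$.

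Put $U=\{b: b>a\}$, and let $V\subseteq\N U$ consist of the chains which lie in $K$ when $a$ is placed in front. The remaining inclusion $K\cup\N P'\to\N P$ is a pushout of
\begin{equation}\label{eq:cone}
(\{a\}\star V)\cup_V\N U\longrightarrow\{a\}\star\N U.
\end{equation}
For each $b\in U$ the simplicial set $V\times_{\N U}(\N U)_{/b}=K_{(a,b]}$ is weakly contractible. By Joyal's form of Quillen's Theorem~A, the inclusion $V\to\N U$ is therefore left anodyne \cite[duals of 4.1.3.1 and 4.1.1.3(4)]{HTT}. The pushout-join of a monomorphism with a left anodyne map is inner anodyne \cite[2.1.2.3]{HTT}, so \eqref{eq:cone} is inner anodyne.
\end{proof}

\subsection{Gray tensor product of \texorpdfstring{$2$}{2}-categories}\label{subsec:strict}
Write $\otimes_\square$ for the lax Gray tensor product of strict $2$-categories \cite[I.4.9]{Gray}. The objects of $\calA\otimes_\square\calB$ are pairs $(a,b)$ of objects. Its $1$-cells are generated by the pairs $(f,b)$ and $(a,g)$ of a $1$-cell and an object, and $F\otimes_\square G$ acts on all these pairs componentwise. Exchanging the entries gives a natural isomorphism
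\begin{equation}\label{eq:co}
(\calA\otimes_\square\calB)^\co\cong\calB^\co\otimes_\square\calA^\co,
\end{equation}
where $\co$ reverses $2$-cells. Let $\square$ be the category of $2$-categories isomorphic to a tensor power $\square^d$ of $[1]$, $d\ge0$, and all $2$-functors between them. It is closed under $\otimes_\square$ and, by \eqref{eq:co}, under $\co$.

For a finite set $S$ of integers, let $W(S)$ be the set of words in which each letter of $S$ occurs exactly once. It carries the weak Bruhat order: $w\le w'$ if, whenever $i<j$ and $i$ precedes $j$ in $w$, the same holds in $w'$. Thus words are compared one pair of letters at a time. In particular:
\begin{equation}\label{eq:convex}
\text{if $w\le u\le w'$ and $i$ precedes $j$ in both $w$ and $w'$, then $i$ precedes $j$ in $u$.}
\end{equation}

We use the classical description of the cubes \cite[\S2]{Gray:coherence}. The objects of $\square^d$ are the subsets of $\{1,\dots,d\}$. The hom-category $\square^d(x,y)$ is $W(y\setminus x)$ if $x\subseteq y$ and is empty otherwise. Composition is concatenation of words, read from left to right. The letter $i$ stands for the arrow of the $i$-th tensor factor.

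\subsection{Simplicial categories}\label{subsec:scat}
Let $\sCat$ be the category of small simplicially enriched categories. We regard $X\in\sCat$ also as a simplicial diagram of categories $X_n$ with the same objects; colimits are computed in each degree. The morphisms of $X_n$ are the \emph{$n$-arrows} of $X$. For a simplicial set $K$, let $\Sigma K$ be the simplicial category freely generated by two objects $0,1$ and $\Hom(0,1)=K$.

We give $\sCat$ the model structure induced by the Joyal model structure \cite[A.3.2.4, A.3.2.24]{HTT} (see \cite{Lawson} for the invertibility hypothesis). It has the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The weak equivalences are the functors which are categorical equivalences on homs and are essentially surjective on homotopy categories.
\item\label{M2} The cofibrations are generated by $\emptyset\to[0]$ and the maps $\Sigma\partial\Delta^k\to\Sigma\Delta^k$. In particular, trivial fibrations are surjective on objects.
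\item\label{M3} The fibrant objects are those whose homs are quasicategories.
\end{enumerate}

A simplicial category $X$ is a \emph{computad} if each $X_n$ is the free category on a graph and the degeneracy operators take generating arrows to generating arrows. An \emph{inclusion of computads} is a functor induced in each degree by an inclusion of generating graphs. The computads are the cell complexes for the maps in \ref{M2}, and the inclusions of computads are the relative cell complexes between them; see \cite[\S\S2.1--2.2]{RV}. (Attaching a $k$-cell freely adjoins a $k$-arrow and its degeneracies. Conversely, one attaches the missing objects and then the missing nondegenerate generators in order of dimension.)

Let $[n;q_1,\dots,q_n]$ be the $2$-category freely generated by objects $0,\dots,n$ and hom-categories $[q_k]$ from $k-1$ to $k$. Its hom-category from $i$ to $j\ge i$ is $\prod_{i<k\le j}[q_k]$. These $2$-categories span Joyal's category $\Theta_2$. Like the cubes, they are \emph{gaunt}: their only invertible cells are identities. We need one more fact.
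\begin{enumerate}[label=(M\arabic*),start=4]
\item\label{M4} The $\infty$-category underlying $\sCat$ is $\Cattwo$ \cite{BR}. The functor $\N_*$, which applies $\N$ to each hom-category, presents the usual fully faithful embedding $\iota$ of gaunt $2$-categories into $\Cattwo$ \cite{BSP}, \cite[\S1]{MOR}. The full subcategory $\Theta_2\subseteq\Cattwo$ is dense \cite{Rezk}.
\end{enumerate}

\section{Density of the Cubes}\label{sec:dense}

The two results of this section are from \cite{CM}; see \cite{Campion:cubes} for all dimensions. We include a short proof.

\begin{thm}\label{thm:retract}
Each $\theta=[n;q_1,\dots,q_n]$ is a retract of a Gray cube.
\end{thm}
\begin{proof}
Order the set $\{(k,i):1\le k\le n,\ 0\le i\le q_k\}$ lexicographically and identify it with $\{1,\dots,d\}$. For $0\le k\le n$, let $I_k$ be the set of letters with first coordinate at most $k$.

Define $S\colon\theta\to\square^d$ by $S(k)=I_k$ and by sending $i\in[q_k]$ to the word
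\[
(k,0)\,(k,1)\cdots(k,i-1)\ \ (k,q_k)\,(k,q_k-1)\cdots(k,i).
\]
For $j<j'$, the letter $(k,j)$ precedes $(k,j')$ exactly when $j<i$. So the word is monotone in $i$, and $S$ is a $2$-functor.

Define $R\colon\square^d\to\theta$ on objects by $R(x)=\max\{k:I_k\subseteq x\}$. If $w\colon x\to y$ is a word and $R(x)<k\le R(y)$, then $w$ contains a letter of $I_k$; let $t_k(w)$ be the last one. Let the $k$-th coordinate of $R(w)$ be $i$ if $t_k(w)=(k,i)$, and $0$ if $t_k(w)\in I_{k-1}$.

If $w\le w'$ then $t_k(w)\le t_k(w')$. For otherwise the smaller letter $t_k(w')$ would precede $t_k(w)$ in $w$, and hence in $w'$, which is absurd. So $R$ is monotone on homs. A word $v\colon y\to z$ has no letter of $I_k$ when $k\le R(y)$, and has one when $R(y)<k\le R(z)$. Accordingly $t_k(wv)$ is $t_k(w)$ or $t_k(v)$, so $R$ preserves composition. Finally $RS=\id$, because $R(I_k)=k$ and the displayed word ends in $(k,i)$.
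\end{proof}

\begin{cor}\label{cor:dense}
The functor $\N_\square\colon\Cattwo\to\Psh(\square)$ is fully faithful, and it has a left adjoint $L$ with $L\yo\simeq\iota$.
\end{cor}
\begin{proof}
By \ref{M4} and Lemma~\ref{lem:dense}, the full subcategory spanned by $\Theta_2$ and $\square$ is dense. By Theorem~\ref{thm:retract} and the same lemma, so is $\square$. The left adjoint is the cocontinuous extension of $\iota$.
\end{proof}

\section{The Gray Cylinder}\label{sec:cylinder}

This section is devoted to the following theorem.

\begin{thm}\label{thm:cylinder}
There are cocontinuous functors $T,T'\colon\Cattwo\to\Cattwo$ and equivalences
\[
T(\iota\calA)\simeq\iota(\calA\otimes_\square[1]),\qquad T'(\iota\calA)\simeq\iota([1]\otimes_\square\calA)
\]
natural in $\calA\in\square$.
\end{thm}

We first define $T$ on simplicial categories.

\begin{definition}
For objects $x,y$ of $X\in\sCat$, let $B_X(x,y)$ be the bisimplicial set whose $(m,n)$-simplices are the strings
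\[
x\to z_0\to\dots\to z_m\to y
\]
of $n$-arrows. In the $m$-direction, the $i$-th face composes the two arrows at $z_i$ and the $i$-th degeneracy inserts an identity there. Thus $B_X(x,y)_{\bullet,n}$ is the nerve of the category of factorizations $x\to z\to y$ in $X_n$, while
\begin{equation}\label{eq:bar}
B_X(x,y)_{m,\bullet}=\coprod_{z_0,\dots,z_m}X(x,z_0)\times X(z_0,z_1)\times\dots\times X(z_m,y).
\end{equation}
The \emph{cylinder} $CX$ is the simplicial category with objects $\Ob X\times\{0,1\}$ and
\[
CX\bigl((x,i),(y,j)\bigr)=
\begin{cases}
X(x,y) & i=j,\\
\diag B_X(x,y) & i<j,\\
\emptyset & i>j.
\end{cases}
\]
Composition within each end is that of $X$. The two ends act on a string by composition with its first and last arrows. This defines a functor $C\colon\sCat\to\sCat$.
\end{definition}

\begin{example}
In $C\Sigma K$, a string from $0$ to $1$ is determined by its one nonidentity arrow and the position of that arrow. So the hom from $(0,0)$ to $(1,1)$ is $K\times\Delta^1$. For $K=\Delta^0$ we obtain the lax square.
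\end{example}

\begin{lem}\label{lem:homotopical}
The functor $C$ preserves weak equivalences.
\end{lem}
\begin{proof}
Let $f\colon X\to Y$ be a weak equivalence. If $f$ is bijective on objects, then $Cf$ is a weak equivalence by \eqref{eq:bar} and Lemma~\ref{lem:diag}. If $f$ is surjective on objects and an isomorphism on homs, then $\diag B_X(x,y)\to\diag B_Y(fx,fy)$ is the pullback of the trivial Kan fibration $\cosk_0\Ob X\to\cosk_0\Ob Y$ along the map recording $(z_0,\dots,z_n)$. So again $Cf$ is a weak equivalence. Every weak equivalence that is surjective on objects is a composite of maps of these two kinds, and is therefore preserved by $C$.

This applies to trivial fibrations. By Ken Brown's lemma \cite[1.1.12]{Hovey}, $C$ preserves all weak equivalences between fibrant objects. Finally, take a functorial fibrant replacement of $X$ and let $X'$ be its full subcategory on the image of $\Ob X$. Then $X'$ is fibrant by \ref{M3}, and $X\to X'$ is a natural weak equivalence which is surjective on objects. The general case follows by two-out-of-three.
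\end{proof}

Hence $C$ induces an endofunctor $T$ of $\Cattwo$.

\begin{lem}\label{lem:cocontinuous}
The functor $T$ is cocontinuous.
\end{lem}
\begin{proof}
It suffices to treat coproducts and pushouts \cite[4.4.2.7]{HTT}. Call an $n$-arrow of $CX$ from the first end to the second a \emph{bridge} if the first and last arrows of its string are identities. So a bridge is just a string $z_0\to\dots\to z_n$ in $X_n$. Every $n$-arrow between the two ends is uniquely a composite of an arrow in the first end, a bridge, and an arrow in the second end. Degeneracies of bridges are bridges. Consequently, if $X$ is a computad then so is $CX$, with generators the bridges and two copies of the generators of $X$. Likewise $C$ preserves inclusions of computads. Since $C$ visibly preserves coproducts, so does $T$.

Every span in $\Cattwo$ is presented by a pair of inclusions of computads $Y\leftarrow X\to Y'$. Both $Z=Y\cup_XY'$ and $CY\cup_{CX}CY'$ are then homotopy pushouts, and we must show that
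\[
CY\cup_{CX}CY'\longrightarrow CZ
\]
is a weak equivalence. These pushouts are formed by taking pushouts of generating graphs, and $Y_n\cap Y'_n=X_n$ in $Z_n$. So the source is the subcategory of $CZ$ generated by the two ends and by the bridges which lie in $Y$ or in $Y'$. Its hom from $(x,0)$ to $(y,1)$ is thus $\diag B'$, where $B'\subseteq B_Z(x,y)$ consists of the strings whose middle part $z_0\to\dots\to z_m$ lies wholly in $Y$ or wholly in $Y'$. By Lemma~\ref{lem:diag}, it is enough to show that $B'_{\bullet,n}\to B_Z(x,y)_{\bullet,n}$ is a categorical equivalence for each $n$.

An arrow $p\colon x\to y$ in the free category $Z_n$ is a path, of length $\ell$ say, and its factorizations form the poset $[\ell]$. So $B_Z(x,y)_{\bullet,n}$ is a disjoint union of simplices $\Delta^\ell$, one for each $p$. The part $K\subseteq\Delta^\ell$ lying in $B'$ consists of the chains $i_0\le\dots\le i_m$ for which the segment of $p$ from $i_0$ to $i_m$ lies in $Y$ or in $Y'$. Every segment of length $0$ or $1$ does so. Therefore $K$ contains all the vertices, and for $a<b$ the complex $K_{(a,b]}$ is the full simplex on $\{a+1,\dots,c\}$ for some $c$ with $a<c\le b$. Lemma~\ref{lem:poset} applies.
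\end{proof}

We turn to the cubes. Fix a finite set $S$ of integers. Call $A\subseteq S$ a \emph{prefix} of $w\in W(S)$ if the letters of $A$ precede all the other letters in $w$. Consider the poset
\[
P=\{(w,A): w\in W(S),\ A\text{ a prefix of }w\},
\]
where $(w,A)\le(w',A')$ means that $w\le w'$ and $A\subseteq A'$. Call a family of elements $(w_i,A_i)$ of $P$ \emph{compatible} if every $A_i$ is a prefix of every $w_j$. The compatible chains form a simplicial subset $K\subseteq\N P$ containing all the vertices.

If $e$ is an integer larger than those in $S$, then inserting $e$ into $w$ immediately after the prefix $A$ gives an isomorphism of posets
\begin{equation}\label{eq:insert}
P\cong W(S\cup\{e\}).
\end{equation}
Indeed, the pairs of letters in $S$ give the condition $w\le w'$, and the pairs containing $e$ give $A\subseteq A'$.

\begin{example}
For $S=\{1,2\}$ and $e=3$, the poset $P$ is a hexagon. The complex $K$ is the union of the two triangles and the square $\Delta^1\times\Delta^1$ below.
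\[
\begin{tikzcd}[row sep=small]
& 321 \ar[dl] \ar[dd] \ar[r] & 312 \ar[dd] \ar[dr] & \\
231 \ar[dr] & & & 132 \ar[dl] \\
& 213 \ar[r] & 123 &
\end{tikzcd}
\]
\end{example}

\begin{lem}\label{lem:words}
The inclusion $K\to\N P$ is a categorical equivalence.
\end{lem}
\begin{proof}
Fix $a=(w,A)<b=(w',A')$. By Lemma~\ref{lem:poset} we need only contract $J=K_{(a,b]}$, whose simplices are the chains in $(a,b]$ that form a compatible family together with $a$.

Let $M$ be the largest prefix of $w$ contained in $A'$. Then $A\subseteq M$, and every vertex $(u,B)$ of $J$ satisfies $A\subseteq B\subseteq M$. For a word $u$, let $r(u)$ be obtained by moving the letters of $M$ to the front, keeping the order within $M$ and within $S\setminus M$. We claim:
\begin{enumerate}[label=(\roman*)]
\item $M$ is a prefix of $r(u)$, and so is every prefix of $u$ contained in $M$;
\item $r$ is monotone, and $w\le u$ implies $w\le r(u)\le u$;
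\item $w<u\le w'$ implies $w<r(u)$.
\end{enumerate}
Claim (i) is clear. Claim (ii) holds because $r(u)$ orders a pair of letters as $w$ does if exactly one of them is in $M$, and as $u$ does otherwise. For (iii), suppose that $w\le u\le w'$ and $r(u)=w$; we show that $u=w$. We may assume $M\ne S$. Let $c$ be the first letter of $S\setminus M$ in $w$. Since $r(u)=w$, it is also the first such letter in $u$. By maximality of $M$ we have $c\notin A'$. So every letter of $M$ precedes $c$ in both $w$ and $w'$, and hence in $u$ by \eqref{eq:convex}. Thus $M$ is a prefix of $u$, and $u=r(u)=w$.

Suppose that $A=M$. Then $J$ is the nerve of the poset of words $u$ with $w<u\le w'$ and $r(u)=u$. We have $w\ne w'$, since otherwise $A'=M=A$. So $r(w')$ belongs to this poset by (ii) and (iii). It is the greatest element, since $r$ is monotone.

Suppose that $A\ne M$. For each vertex $(u,B)$ of $J$ we have a zigzag
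\[
(u,B)\ \ge\ (r(u),B)\ \le\ (r(u),M)\ \ge\ (w,M).
\]
By (i)--(iii), each term lies in $(a,b]$ and is monotone in $(u,B)$. We obtain three homotopies $J\times\Delta^1\to\N(a,b]$, and we check that they land in $J$. On a simplex with vertices $(u_i,B_i)$, the first homotopy together with $a$ involves only the words $w,u_j,r(u_j)$ and the sets $A,B_i$. The other two involve only the words $w,r(u_j)$ and the sets $A,B_i,M$. In both cases each of the sets is a prefix of each of the words, by (i) and the definition of $J$. So the identity of $J$ is homotopic to the constant map at the vertex $(w,M)$ of $J$.
\end{proof}

\begin{lem}\label{lem:cubes}
There is a weak equivalence $\phi\colon C\N_*\calA\to\N_*(\calA\otimes_\square[1])$, natural in $\calA\in\square$.
\end{lem}
\begin{proof}
Let $\calA=\square^d$, $X=\N_*\calA$ and $e=d+1$. On objects, $\phi$ is the bijection $(x,0)\mapsto x$, $(x,1)\mapsto x\cup\{e\}$. On homs within either end it is the identity. The only other nonempty homs, on either side, are those from $(x,0)$ to $(y,1)$ with $x\subseteq y$.

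Put $S=y\setminus x$. An $n$-simplex of $\diag B_X(x,y)$ consists of objects $z_i=x\cup A_i$, where $A_0\subseteq\dots\subseteq A_n\subseteq S$, and an $n$-simplex in the nerve of
\[
W(A_0)\times W(A_1\setminus A_0)\times\dots\times W(S\setminus A_n).
\]
Concatenation identifies this product with the full subposet of $W(S)$ on the words having every $A_i$ as a prefix. So an $n$-simplex is precisely a compatible chain $(w_0,A_0)\le\dots\le(w_n,A_n)$, and $\diag B_X(x,y)=K$. We define $\phi$ on this hom to be
\[
K\subseteq\N P\cong\N W(S\cup\{e\}),
\]
using \eqref{eq:insert}. This is a categorical equivalence by Lemma~\ref{lem:words}.

The homs of the target are nerves of posets, so functoriality and naturality of $\phi$ can be checked on $0$-arrows. There composition is concatenation on both sides, so $\phi$ is a simplicial functor. It sends a $1$-cell $f$ in the $i$-th end to $(f,i)$, and the bridge at an object $z$ to $(z,0\to1)$. These arrows generate $(CX)_0$, and the two formulas are natural with respect to all $2$-functors.
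\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cylinder}]
Lemmas~\ref{lem:cocontinuous} and~\ref{lem:cubes} give the assertions about $T$. Taking the opposite of each hom is an involution of $\sCat$ which preserves weak equivalences. It induces an involution $\co$ of $\Cattwo$ extending that of gaunt $2$-categories. By \eqref{eq:co} we may take $T'(X)=T(X^\co)^\co$.
\end{proof}

\section{The Gray Tensor Product}\label{sec:gray}

We now pass from the cylinder to the monoidal structure (Theorem~\ref{thm:main}) and its characterization (Corollary~\ref{cor:main}). Two general results are needed.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} \emph{Day convolution} \cite[4.8.1.10, 4.8.1.12]{HA}. There is a monoidal biclosed structure $\Day$ on $\Psh(\square)$ for which $\yo$ is strong monoidal. If $\calE$ is a cocomplete monoidal $\infty$-category whose tensor product is cocontinuous in each variable, then restriction along $\yo$ is an equivalence $\Fun^{\strong,\cocts}(\Psh(\square),\calE)\simeq\Fun^{\strong}(\square,\calE)$.
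\item\label{D2} \emph{Monoidal localization} \cite[2.2.1.9, 4.1.7.4]{HA}. Let $L\colon\calC\to\calC'$ be a reflective localization of a monoidal $\infty$-category. Suppose that the \emph{$L$-equivalences}, that is, the maps inverted by $L$, are stable under tensoring on either side with any object. Then $\calC'$ has a monoidal structure for which $L$ is strong monoidal. For every monoidal $\calE$, restriction $\Fun^\strong(\calC',\calE)\to\Fun^\strong(\calC,\calE)$ is fully faithful, and its essential image consists of the functors which invert the $L$-equivalences.
\end{enumerate}

\begin{thm}\label{thm:main}
The image of $\N_\square\colon\Cattwo\to\Psh(\square)$ is an exponential ideal, and $\Cattwo$ has a monoidal biclosed structure $\otimes$ for which $L$ is strong monoidal. For $\calE$ as in \ref{D1}, restriction along $L$ identifies $\Fun^{\strong,\cocts}(\Cattwo,\calE)$ with the full subcategory of $\Fun^{\strong,\cocts}(\Psh(\square),\calE)$ on those objects whose underlying functor factors through $L$.
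\end{thm}
\begin{proof}
There are equivalences
\[
L(F\Day\yo[1])\simeq T(LF),\qquad L(\yo[1]\Day F)\simeq T'(LF)
\]
natural in $F\in\Psh(\square)$. Indeed, by Theorem~\ref{thm:cylinder} the two sides of each are cocontinuous in $F$ and have equivalent restrictions along $\yo$.

Consider the class of presheaves $G$ such that $-\Day G$ and $G\Day-$ both preserve $L$-equivalences. It contains the unit, and by the above it contains $\yo[1]$. It is closed under $\Day$, so it contains every representable. It is also closed under colimits, so it contains every presheaf. Thus \ref{D2} provides a monoidal structure $\otimes$ for which $L$ is strong monoidal.

By adjunction, either internal hom $[G,\N_\square Z]$ is local with respect to the $L$-equivalences, and so lies in the image of $\N_\square$. This image is therefore an exponential ideal. The equivalences
\[
\Hom(X\otimes Y,Z)\simeq\Hom(\N_\square X\Day\N_\square Y,\N_\square Z)\simeq\Hom(\N_\square X,[\N_\square Y,\N_\square Z]),
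\]
and their analogues in the other variable, show that $\otimes$ is biclosed. The last assertion follows from \ref{D2}, because a functor $H$ out of $\Cattwo$ is cocontinuous if and only if $HL$ is.
\end{proof}

\begin{cor}\label{cor:main}
The embedding $\iota\colon(\square,\otimes_\square)\to(\Cattwo,\otimes)$ is strong monoidal, and the following hold.
\begin{enumerate}
\item If $\calE$ is a cocomplete monoidal biclosed $\infty$-category, then the restriction functor
\[
\Fun^{\strong,\cocts}(\Cattwo,\calE)\longrightarrow\Fun^{\strong}(\square,\calE)
\]
is fully faithful. A strong monoidal functor lies in its essential image exactly when its underlying functor has a cocontinuous extension to $\Cattwo$.
\item Let $\otimes'$ be a monoidal biclosed structure on $\Cattwo$, together with a strong monoidal structure on $\iota$ with respect to $\otimes'$. Then there is an essentially unique monoidal equivalence from $\otimes$ to $\otimes'$ under $\square$, and its underlying functor is the identity.
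\end{enumerate}
\end{cor}
\begin{proof}
The functor $\iota\simeq L\yo$ is a composite of strong monoidal functors. A functor $\square\to\calE$ extends cocontinuously to $\Cattwo$ if and only if its cocontinuous extension to $\Psh(\square)$ factors through $L$. So (1) follows from \ref{D1} and Theorem~\ref{thm:main}.

For (2), apply (1) to $\calE=(\Cattwo,\otimes')$. The identity is a cocontinuous extension of $\iota$, so the strong monoidal functor $\iota$ has an essentially unique cocontinuous strong monoidal extension $H$. By Corollary~\ref{cor:dense}, a cocontinuous functor out of $\Cattwo$ is determined by its restriction to $\square$. Hence the underlying functor of $H$ is the identity, and $H$ is a monoidal equivalence \cite[2.1.3.8]{HA}.
\end{proof}

\begin{rmk}
We also recover the identification, made in \cite{CM}, of $\otimes$ with the derived functor of Maehara's tensor product. The natural equivalence $\iota\calA\otimes\iota\calB\simeq\iota(\calA\otimes_\square\calB)$ extends from cubes to their retracts, and so to $\Theta_2$ by Theorem~\ref{thm:retract}. Maehara's bifunctor has these values on $\Theta_2\times\Theta_2$ by definition. It is left Quillen \cite[Theorem 6.1]{Maehara}, so its derived functor exists and is cocontinuous in each variable. By density of $\Theta_2$ the two bifunctors agree. This comparison is the only place where we use a result of \cite{Maehara}.
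\end{rmk}

\end{document}
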